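\documentclass[aps,pra,onecolumn,amssymb,amsmath]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Rigorous bounds and scaling laws for the boundary of dynamical chaos\\
in the generalized Chirikov map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate analytically the onset of global chaos in the generalized Chirikov
map, in which kicks of strengths $K$ and $K_\alpha$ are separated by a delay
$\tau$. This boundary was recently estimated with a neural network. We prove
that it is governed, uniformly in $\tau$, by the single parameter
$\kappa=\bigl||K|-|K_\alpha|\bigr|+\tau(1-\tau)|KK_\alpha|$. Every orbit is
bounded if $\kappa$ is below an absolute constant, and no invariant circle
exists outside an explicit curve on which $\kappa<2$. The boundary is exactly
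symmetric under $K\leftrightarrow K_\alpha$ for every $\tau$. As $\tau\to0$,
its edges are located to $1.3\%$, and the regular wedge has length between
$0.985\,\tau^{-1/2}$ and $1.225\,\tau^{-1/2}$. For $N$ kicks with generic timing
within an interval $\tau$, the largest amplitude compatible with an invariant
circle is of exact order $\tau^{-1+1/N}$.
\end{abstract}

\maketitle

\textit{Introduction. ---}
Particles in storage rings and cold atoms in pulsed optical lattices are both
modeled by a periodically kicked rotor. Its momentum is held back by invariant
circles that wind around the phase cylinder, and global chaos sets in when the
last of them disappears~\cite{Chirikov,Greene}. For one kick per period,
Greene's numerical threshold is $K_c\approx0.971635$. Mather proved that no
circle exists above $4/3$~\cite{Mather84}. Computer-assisted proofs give a
circle at $0.9716$~\cite{FHL}, none at $0.9718$~\cite{Jungreis}, and none from
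$63/64$ onward~\cite{MP}. A second kick can partly undo the first, which raises
two questions: \textit{Which combination of amplitudes and delay decides whether
a barrier exists?} \textit{How strong can the kicks be before it is lost?}

The existing answers are numerical or formal. Chernyshov, Satanin and
Shchur~\cite{CSS} classified Lyapunov maps of the two-kick system with a neural
network. They found a regular strip at $\tau=0$ that closes into a wedge as
$\tau$ grows, and reported a gradual loss of the symmetry between the two
amplitudes. For equally spaced kicks, Calleja \textit{et al.}~\cite{Calleja}
established the symmetries and the reductions to the standard map, and computed
a horn-shaped boundary numerically. For two equal, closely spaced kicks,
Stocklin and Monteiro~\cite{SM} obtained a formal effective map containing a
second harmonic. We know of no earlier two-sided theorem on the boundary away
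from the cases that reduce to the standard map.

In this work we prove such a theorem for all amplitudes and delays
(Theorem~\ref{th:main}). We then identify the boundary at small delay, with
explicit constants (Theorem~\ref{th:small}). Finally, we show that the
$\tau^{-1/2}$ law for the wedge is the first member of a sequence
$\tau^{-1/2},\tau^{-2/3},\tau^{-3/4},\dots$ for two, three, four and more kicks
(Theorem~\ref{th:N}). We begin with the map and its symmetries, collect the
facts about invariant circles that we need, and derive an effective one-kick
map. No simulations are used.

\medskip
\textit{Generalized Chirikov map. ---}
Write $L=K_\alpha$ and $\sigma=1-\tau$, with $K,L\in\mathbb R$ and $0<\tau<1$.
On the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, a kick and a free
flight are
\[
P_a(\theta,I)=(\theta,\,I+a\sin\theta),\qquad
T_s(\theta,I)=(\theta+sI,\,I).
\]
The map of Ref.~\cite{CSS} is
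\begin{equation}\label{eq:map}
F_{K,L,\tau}=T_\sigma P_{-L}T_\tau P_K .
\end{equation}
For $L\ne0$ it is not $2\pi$-periodic in $I$, so we work on the whole cylinder
and treat the window $0\le I\le2\pi$ of Ref.~\cite{CSS} separately.

A \textit{circle} will mean an invariant simple closed curve that winds around
the cylinder. We call the map \textit{regular} if it has a circle and
\textit{chaotic} otherwise. This is Greene's distinction, which also defines the
training labels in Ref.~\cite{CSS}. We call the map \textit{confined} if it has
circles at arbitrarily large positive and negative momenta. Every orbit of a
confined map is bounded.

\begin{lemma}\label{lem:sym}
Regularity and confinement are preserved by $(K,L)\mapsto(L,K)$, by
$(K,L)\mapsto(-K,-L)$, and by $\tau\mapsto1-\tau$. The first symmetry also
preserves the range of momenta occupied by each circle.
\end{lemma}

\begin{proof}
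The reflection $\Pi(\theta,I)=(\pi-\theta,I)$ satisfies $\Pi P_a\Pi=P_a$ and
$\Pi T_s\Pi=T_{-s}$. Hence
$\Pi F_{K,L,\tau}^{-1}\Pi=P_{-K}T_\tau P_LT_\sigma$, and
\[
F_{L,K,\tau}=(T_\sigma\Pi)\,F_{K,L,\tau}^{-1}\,(T_\sigma\Pi)^{-1}.
\]
The conjugacy $T_\sigma\Pi$ leaves $I$ unchanged. The shift
$\theta\mapsto\theta+\pi$ gives the second symmetry. Conjugation by $T_\tau P_K$
turns $F_{K,L,\tau}$ into $F_{-L,-K,\sigma}$, which together with the first two
symmetries gives the third.
\end{proof}

The loss of symmetry reported in Ref.~\cite{CSS} is therefore not a property of
the boundary, either on the cylinder or within the window.

\medskip
\textit{Invariant circles. ---}
For a trigonometric polynomial $f$ of zero mean, let
$S_f(\theta,p)=(\theta+p+f(\theta),\,p+f(\theta))$. A \textit{KAM circle} is a
real-analytic circle on which the map is analytically conjugate to a Diophantine
rotation. We use four published results.

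(B) \textit{Birkhoff's theorem for compositions of twist
maps}~\cite{Herman,Mather84,Mather91}. Every circle of a finite composition of
maps $T_sP_a$ with $s>0$, or of a map $S_f$, is the graph of a Lipschitz
function of $\theta$. If there is no circle, then for every $A$ some orbit
passes from $I<-A$ to $I>A$.

(P) \textit{Persistence}~\cite{LGJV,FHL}. Suppose that $S_f$ has a KAM circle.
Then every real-analytic exact area-preserving map that is sufficiently close to
$S_f$ on a fixed complex neighborhood of this circle has a circle nearby. The
torsion hypothesis of the cited theorem holds automatically: if $\theta=h(x)$
conjugates the motion to $x\mapsto x+\omega$, the torsion is the mean of
$1/[h'(x)h'(x+\omega)]>0$.

(M) \textit{Mather's inequality}~\cite{Mather84}. If $S_f$ has a circle, then
$m=-\min f'$ and $M=\max f'$ satisfy $m(m+2M)\le4M$.

(S) \textit{The standard map} $f=q\sin\theta$. For $q=0.9716$ there is a KAM
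circle with rotation angle $2\pi\gamma$, $\gamma=(\sqrt5-1)/2$~\cite{FHL}. For
$|q|\ge63/64$ there is no circle~\cite{MP}.

Applying (B) to the cyclic permutations of a composition shows that a circle is
a graph just before each kick. For the map~\eqref{eq:map}, let these graphs be
$I=u(\theta)$ and $I=v(\phi)$. A point at angle $\theta$ at the first kick has,
at the following and preceding kicks, the angles
\[
G(\theta)=\theta+\tau\,[u(\theta)+K\sin\theta],\qquad
H(\theta)=\theta-\sigma u(\theta).
\]
These are lifts of circle homeomorphisms of degree one, with inverses
$G^{-1}(\phi)=\phi-\tau v(\phi)$ and
$H^{-1}(\phi)=\phi+\sigma[v(\phi)-L\sin\phi]$. They are thus increasing and
bi-Lipschitz. Eliminating $u$ and $v$ gives a two-kick form of Herman's
formula~\cite{Herman}:
\begin{equation}\label{eq:herman}
\sigma G+\tau H=\mathrm{id}+\tau\sigma K\sin,\qquad
\sigma G^{-1}+\tau H^{-1}=\mathrm{id}-\tau\sigma L\sin .
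\end{equation}
Since $H$ increases and $u$ is periodic,
\begin{equation}\label{eq:osc}
u'\le1/\sigma,\qquad \max u-\min u\le2\pi/\sigma .
\end{equation}

\medskip
\textit{Effective map. ---}
Let $\tau\le1/2$. For $j\in\mathbb Z$, let $F_j$ be the map~\eqref{eq:map} in
the coordinates $\theta$ and $p=I-2\pi j$. Put
\[
z_j=K-Le^{2\pi ij\tau},\qquad b=\tau|KL|,\qquad \eta=\tau(|K|+|L|).
\]
Here $z_j$ is the complex amplitude of the $j$th primary resonance. We have
\begin{equation}\label{eq:eta}
\bigl||K|-|L|\bigr|\le|z_j|,\qquad
\eta\le\tau\bigl||K|-|L|\bigr|+2\sqrt{\tau b}.
\end{equation}
Let $S_{z,b}$ denote the two-harmonic map $S_f$ with
\[
f(\theta)=\Re z\,\sin\theta+\Im z\,\cos\theta-\tfrac b2\sin2\theta .
\]
The next lemma is a uniform version, for arbitrary amplitudes, of the formal
expansion in Ref.~\cite{SM}.

\begin{lemma}\label{lem:eff}
If $|z_j|+b\le R$, then $F_j=S_{z_j,b}+O(\eta)$ on the complex domain
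$|\Im\theta|\le R$, $|p|\le R$. The implied constant depends only on $R$.
\end{lemma}

\begin{proof}
With $\psi=2\pi j\tau$ and $\delta=\tau(p+K\sin\theta)$, the image
$(\tilde\theta,\tilde p)$ of $(\theta,p)$ is exactly
\begin{equation}\label{eq:exact}
\tilde p=p+K\sin\theta-L\sin(\theta+\psi+\delta),\qquad
\tilde\theta=\theta+\tilde p+\tau L\sin(\theta+\psi+\delta).
\end{equation}
By~\eqref{eq:eta}, $\delta$ is bounded, so
$\tilde\theta=\theta+\tilde p+O(\eta)$. Expand $\tilde p$ in $\delta$. The
kick at order zero is $\Re z_j\sin\theta+\Im z_j\cos\theta$. The remainder
after first order is $O(|L\delta^2|)=O(\tau|L|+\tau|K|b)=O(\eta)$. For the
first-order term, use $L\cos(\theta+\psi)=K\cos\theta+O(|z_j|)$ and
$\bigl|K^2-|KL|\bigr|\le|Kz_j|$ to obtain
\[
L\delta\cos(\theta+\psi)=\tau K^2\sin\theta\cos\theta+O(\eta)
=\tfrac b2\sin2\theta+O(\eta).\qedhere
\]
\end{proof}

\medskip
\textit{Results analysis. ---}
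Define
\begin{equation}\label{eq:kappa}
\kappa=\bigl||K|-|L|\bigr|+\tau\sigma|KL|,\qquad
\mu=|K|+|L|+\tau\sigma|KL| .
\end{equation}

\begin{theorem}\label{th:main}
Let $K,L\in\mathbb R$ and $0<\tau<1$.

(a) The map is chaotic if $\kappa(\kappa+2\mu)>4\mu$, and in particular if
$\kappa\ge2$.

(b) There is an absolute constant $\kappa_0>0$ such that the map is confined if
$\kappa\le\kappa_0$.
\end{theorem}

\begin{proof}
(a) We extend Mather's argument~\cite{Mather84} to the
pair~\eqref{eq:herman}. Suppose that there is a circle. By
Lemma~\ref{lem:sym}, assume $|K|\ge|L|$. Put $k=\tau\sigma|K|$ and
$l=\tau\sigma|L|$. Let $G_\pm$ and $H_\pm$ be the essential suprema ($+$) and
infima ($-$) of $G'$ and $H'$. Differentiating~\eqref{eq:herman} almost
everywhere gives
\begin{equation}\label{eq:cone}
\sigma G_-+\tau H_+\le1+k,\qquad
\frac{\sigma}{G_-}+\frac{\tau}{H_+}\le1+l,\qquad
\sigma G_-+\tau H_-\le1-k .
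\end{equation}
Multiply the first two inequalities and set $\rho=H_+/G_-$. Since
$(1+k)(1+l)=1+\tau\sigma\mu$ and $\sigma^2+\tau^2=1-2\tau\sigma$, we get
$\rho+1/\rho\le2+\mu$. Thus $\rho\le r$, where $r\ge1$ solves $r+1/r=2+\mu$.
The second inequality now gives
\[
(1+l)G_-\ge\sigma+\tau/r .
\]
The same argument with $(G,\sigma)$ and $(H,\tau)$ exchanged gives
$(1+l)H_-\ge\tau+\sigma/r$. Substituting both into the third inequality,
\[
1-\tau\sigma\kappa=(1-k)(1+l)\ge\sigma^2+\tau^2+2\tau\sigma/r
=1-2\tau\sigma(1-1/r).
\]
Hence $0<1/r\le1-\kappa/2$. As $t+1/t$ decreases on $(0,1]$, it follows that
$\mu=r+1/r-2\ge\kappa^2/(4-2\kappa)$. This is $\kappa(\kappa+2\mu)\le4\mu$.

(b) By Lemma~\ref{lem:sym}, assume $\tau\le1/2$, so that $b\le2\kappa$. Choose
$\psi_0\in\{0,\pi\}$ with $KLe^{i\psi_0}\ge0$. There are infinitely many $j$ of
each sign for which $2\pi j\tau$ is within $\pi\tau$ of
$\psi_0+2\pi\mathbb Z$. For these $j$,
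\[
|z_j|^2=(|K|-|L|)^2+4|KL|\sin^2(\pi j\tau-\psi_0/2)\le\kappa^2+\pi^2\tau b .
\]
For $\kappa\le1$, the quantities $z_j$, $b$ and $\eta$ are therefore all
$O(\sqrt\kappa)$, with absolute constants. By Lemma~\ref{lem:eff}, each such
$F_j$ is $O(\sqrt\kappa)$-close to $T_1$ on a fixed complex neighborhood of the
KAM circle $p=2\pi\gamma$. For small $\kappa$, (P) gives a circle near
$I=2\pi(j+\gamma)$ for each of these $j$.
\end{proof}

The bound in (a) becomes $|K|\le4/3$ on the axis $L=0$, and $|K|\le8/3$ for
$\tau=1/2$, $|K|=|L|$. In the second case the map is the square of the standard
map with $q=K/2$~\cite{Calleja}, so both reductions return Mather's constant.

For $K\ge L\ge0$, the Jacobian at the fixed point $(\theta,I)=(\pi,0)$ has
trace $2-\kappa$, so $\kappa/4$ is Greene's residue of that point.
Theorem~\ref{th:main} says that this one residue decides the onset of global
chaos up to an absolute factor, however large the kicks are. In particular, the
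regular set is bounded for each $0<\tau<1$, and its length along $|K|=|L|$ is of
order $[\tau(1-\tau)]^{-1/2}$.

At small delay the constants can be made much sharper. Let $K_*(\tau)$ be the
supremum of $|K|$ over all regular pairs $(K,L)$. Let $K_w(\tau)$ be the
supremum of the $K$ for which $F_{K,K,\tau}$ has a circle meeting the window
$0\le I\le2\pi$.

\begin{theorem}\label{th:small}
(a) Fix $K$ and $L$. For all sufficiently small $\tau>0$, the map is
\[
\text{confined if }\ \bigl||K|-|L|\bigr|\le0.9716\le|K|+|L|,\qquad
\text{chaotic if }\ \bigl||K|-|L|\bigr|\ge63/64 .
\]

(b) Along a sequence $\tau\to0$, let $|K|-|L|\to a$ and $\tau|KL|\to b>0$. The
map is eventually confined if $S_{a+ic,b}$ has a KAM circle for some real $c$.
It is eventually chaotic if $S_{a+ic,b}$ has no circle for any real $c$. The
latter holds whenever $|a|+b\ge3/2$.

(c) As $\tau\to0$, all limit points of $\tau K_*^2$ lie in $[0.9716,\,3/2]$, and
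all limit points of $\tau K_w^2$ lie in $[0.9716,\,63/64]$.
\end{theorem}

\begin{proof}
We first transfer circles in both directions between $F$ and its limit. Let
$\tau\to0$ and $\tau|KL|\to b\ge0$, with $|K|-|L|$ bounded. Then $\eta\to0$
by~\eqref{eq:eta}.

\textit{From the limit to $F$.} Suppose that $K-Le^{i\psi}\to z$ for some
phases $\psi=\psi(\tau)$, and that $S_{z,b}$ has a KAM circle. For infinitely
many $j$ of each sign, $2\pi j\tau$ is within $\pi\tau$ of
$\psi+2\pi\mathbb Z$, and then $|z_j-(K-Le^{i\psi})|\le\pi\eta$. By
Lemma~\ref{lem:eff} and (P), for small $\tau$ all these $F_j$ have a circle near
that of $S_{z,b}$. The map is confined.

\textit{From $F$ to the limit.} Suppose that each map of the sequence has a
circle $I=u(\theta)$, and choose $j=j(\tau)$ so that it meets
$2\pi j\le I\le2\pi(j+1)$. By~\eqref{eq:osc}, $|p|\le6\pi$ and
$|\tilde p-p|\le4\pi$ on the circle. Then~\eqref{eq:exact} gives, for every real
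$\theta$,
\[
|\Im(z_je^{i\theta})|\le|\tilde p-p|+|L\delta|\le4\pi+6\pi\eta+\tau|KL| .
\]
So $z_j$ is bounded, and we pass to a subsequence with $z_j\to z$. By
Lemma~\ref{lem:eff} and Cauchy's estimates, $F_j\to S_{z,b}$ in $C^1$ on bounded
real domains. The induced circle map increases, so
$\partial_\theta\tilde\theta+u'\,\partial_p\tilde\theta\ge0$ almost everywhere.
Since $\partial_p\tilde\theta\to1$, this bounds $u'$ from below,
and~\eqref{eq:osc} bounds it from above. By the Arzel\`a--Ascoli theorem, a
subsequence of $u-2\pi j$ converges uniformly. The limiting graph is mapped by
$S_{z,b}$ into itself, hence onto itself. Thus $S_{z,b}$ has a circle.

(a) Here $b=0$, and $S_{z,0}$ is the standard map with $q=|z|$, up to a shift of
$\theta$. As $\psi$ varies, $|K-Le^{i\psi}|$ takes exactly the values between
$\bigl||K|-|L|\bigr|$ and $|K|+|L|$. Both claims follow from (S).

(b) Assume $K>0$; then $K,|L|\to\infty$. The points $z=K-Le^{i\psi}$ satisfy
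$2K\Re z=|z|^2+K^2-L^2$, so every bounded sequence of them has $\Re z\to a$.
Conversely, $a+ic$ is obtained as a limit by taking $L\sin\psi=-c$ and
$L\cos\psi>0$. The two transfers give the first two claims.

For the last claim, a shift of $\theta$ by $\pi$ lets us assume $a\ge0$. Suppose
that $\beta=a+b\ge3/2$ and that $S_{a+ic,b}$ has a circle. We have
$m\ge-f'(\pi)=\beta$, and (M) implies $m<2$. Write $m=3/2+\epsilon$ with
$0\le\epsilon<1/2$. Since $1-\cos2t\le4(1-\cos t)$,
\[
f'(\pi+t)+\beta=a(1-\cos t)+b(1-\cos2t)+c\sin t\le4\beta(1-\cos t)+c\sin t .
\]
Minimizing over $t$ gives $\sqrt{16\beta^2+c^2}\le4\beta+(m-\beta)$. Therefore
$c^2\le8m(m-\beta)\le16\epsilon$, and $M\le\beta+|c|\le m+4\sqrt\epsilon$. This
contradicts (M), which gives
\[
M-m\ge\frac{m(3m-4)}{4-2m}
=\frac{(\frac32+\epsilon)(\frac12+3\epsilon)}{1-2\epsilon}
\ge\tfrac34+6\epsilon>4\sqrt\epsilon .
\]

(c) In the variables $(2\theta+\pi,2p)$, the map $S_{0,b}$ is a double cover of
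the standard map with $q=b$. Take $K=L=(0.9716/\tau)^{1/2}$ and $j=0$, so that
$z_0=0$. The circle from (S) lifts to a KAM circle along whose orbits $p$ has
mean $\pi\gamma\in(0,2\pi)$. By Lemma~\ref{lem:eff} and (P), $F$ has a circle
meeting the window for small $\tau$. This gives both lower bounds.

Along any regular sequence, Theorem~\ref{th:main}(a) shows that $|K|-|L|$ and
$\tau|KL|$ are bounded, and hence that $\tau K^2-\tau|KL|\to0$. The upper bound
for $K_*$ now follows from (b). For $K_w$, the second transfer with $j=0$ gives
a circle $p=u(\theta)$ of $S_{0,b}$, where $b$ is the limit point. The shift by
$\pi$ commutes with $S_{0,b}$, so the union of the regions below $u(\theta)$ and
$u(\theta+\pi)$ is invariant. Its boundary is a $\pi$-periodic graph and
descends to a circle of the standard map. By (S), $b<63/64$.
\end{proof}

Part (a) places the edges of the regular strip within $1.3\%$. Part (c) places
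the diagonal threshold in the window of Ref.~\cite{CSS} within $0.7\%$: for
small $\tau$, $0.985<\sqrt\tau\,K_w<0.993$. The boundary is also discontinuous
at $\tau=0$. For example, $K=-L=10$ and $\tau=0$ give the standard map with
$q=20$, whereas for every small positive $\tau$ all orbits are bounded.

\medskip
\textit{Longer kick sequences. ---}
The exponent $1/2$ arises because two kicks can cancel the first harmonic of
the net kick, but not the second. We now show that $N$ kicks can cancel $N-1$
harmonics, and generically no more.

Fix $N\ge2$ and $0=s_1<\dots<s_N=1$, with gaps $g_j=s_{j+1}-s_j$. For
$0<\tau\le1/2$, apply kicks $K_j\sin\theta$ at the times $\tau s_j$:
\[
F=T_\sigma P_{K_N}T_{\tau g_{N-1}}\cdots P_{K_2}T_{\tau g_1}P_{K_1}.
\]
For a reference momentum $J\in\mathbb R$, put $p=I-J$ and
$Z_j=\tau K_je^{iJ\tau s_j}$. In the frame moving with velocity $J$, with
rescaled momentum $y=\tau p$, the burst of kicks becomes a map $B_Z(x,y)$. It
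consists of the kicks $y\mapsto y+|Z_j|\sin(x+\arg Z_j)$, separated by the
flights $x\mapsto x+g_jy$. It depends on $\tau$ only through
$Z\in\mathbb C^N$, and $F$ is given by
\begin{equation}\label{eq:burst}
(X,Y)=B_Z(\theta,\tau p),\qquad \tilde p=Y/\tau,\qquad
\tilde\theta=X+J+\sigma Y/\tau .
\end{equation}
Let $Y_Z(x)=\sum_nY_n(Z)e^{inx}$ be the second component of $B_Z(x,0)$, and
define
\[
\kappa_N=\frac1\tau\,\inf_{J\in\mathbb R}
\Bigl(|Z|^N+\sum_{n=1}^{N-1}|Y_n(Z)|\Bigr).
\]

\begin{theorem}\label{th:N}
For almost every choice of $s_2,\dots,s_{N-1}$ there are positive constants
$\varepsilon_0,C_1,C_2,C_3$, independent of $\tau\in(0,1/2]$, with the following
properties.

(a) The map is confined if $\kappa_N<\varepsilon_0$ and chaotic if
$\kappa_N>C_1$.

(b) The supremum $A_N(\tau)$ of $\max_j|K_j|$ over all regular maps satisfies
\[
C_2\,\tau^{-1+1/N}\le A_N(\tau)\le C_3\,\tau^{-1+1/N}.
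\]
\end{theorem}

The function $Y_Z(x)$ is an entire function of the $2N$ variables $Z_je^{ix}$
and $\bar Z_je^{-ix}$. This has three consequences. First,
$Y_n(e^{i\alpha}Z)=e^{in\alpha}Y_n(Z)$. Second, for small $Z$ the harmonics with
$|n|\ge N$ sum to $O(|Z|^N)$ on any fixed complex strip. Third, for $n\ge1$,
$Y_n(Z)$ is a homogeneous polynomial of degree $n$ in $Z$ alone, plus
$O(|Z|^{n+2})$.

\begin{lemma}\label{lem:N}
For almost every choice of gaps and every $R$, there is $c_R>0$ such that
$\max_x|Y_Z(x)|\ge c_R|Z|^N$ whenever $|Z|\le R$.
\end{lemma}

\begin{proof}
\textit{Away from $Z=0$.} By compactness, it suffices to show that
$Y_Z\not\equiv0$ for $Z\ne0$. Delete the zero kicks and merge the corresponding
flights. Let $x_j$ be the angle at the $j$th kick and $y_j$ the momentum after
it, with $x_1=x$ and $y_0=0$. These are entire functions of $x$, and $x_j$ is
nonconstant because $x_j(x+2\pi)=x_j(x)+2\pi$.

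Let $\mathcal T$ denote the Nevanlinna characteristic. For every nonconstant
entire $h$, one has $\mathcal T(r,\sin h)/\mathcal T(r,h)\to\infty$ as
$r\to\infty$~\cite{Clunie}. Suppose that
$\mathcal T(r,y_{j-1})=O(\mathcal T(r,x_j))$, as is true for $j=1$. Then
$y_j=y_{j-1}+|Z_j|\sin(x_j+\arg Z_j)$ satisfies
$\mathcal T(r,y_j)/\mathcal T(r,x_j)\to\infty$. Consequently
$x_{j+1}=x_j+g_jy_j$ has $\mathcal T(r,x_{j+1})\sim\mathcal T(r,y_j)$, and the
induction continues. The final momentum is therefore nonconstant.

\textit{Near $Z=0$.} The leading polynomials are found by dropping all terms in
$\bar Z$, as in the semistandard map of Greene and Percival~\cite{GP}. With
$\zeta=Z/2$, $\lambda=e^{ix}$, $v_j=iy_j$ and $w_j=i(x_j-x)$, the recursion
becomes
\[
v_j=v_{j-1}+\lambda\zeta_je^{w_j},\qquad w_{j+1}=w_j+g_jv_j,\qquad v_0=w_1=0 .
\]
Write $v_N=\sum_{n\ge1}Q^N_n(\zeta)\lambda^n$, so that
$iY_n=Q^N_n(Z/2)+O(|Z|^{n+2})$. If $Q^N_1,\dots,Q^N_N$ have no common zero
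except $0$, then for every small $Z$ some $n\le N$ has
$|Y_n|\ge c|Z|^n\ge c|Z|^N$, with $c>0$ fixed. This is the required bound.

The resultant of these $N$ forms vanishes exactly when they have a nonzero
common zero~\cite{CLO}. It is a homogeneous polynomial in the gaps, because
$Q_n^N$ is homogeneous of degree $n-1$ in them. It is therefore enough to find
one set of gaps, not necessarily of sum one, with no such zero. We use induction
on $N$, starting from $Q^1_1=\zeta_1$.

Fix suitable gaps for $N-1$ kicks, and let the last gap $g$ be large. The series
$v=v_{N-1}$ and $w=w_{N-1}$ vanish at $\lambda=0$. They depend on
$\zeta'=(\zeta_1,\dots,\zeta_{N-1})$ but not on $g$ or $\zeta_N$. At a common
zero,
\[
v+\lambda\zeta_Ne^{w+gv}=O(\lambda^{N+1}).
\]
If $\zeta'=0$, this forces $\zeta_N=0$. Otherwise normalize $|\zeta'|=1$, and
put $\nu=-g\zeta_N$ and $V=gv$. Then $Ve^{-V}=\nu\lambda e^w+O(\lambda^{N+1})$.
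Lagrange inversion gives
$V=\sum_{n=1}^N\frac{n^{n-1}}{n!}(\nu\lambda e^w)^n+O(\lambda^{N+1})$. Comparing
coefficients,
\[
g\,Q^{N-1}_n(\zeta')=\frac{n^{n-1}}{n!}\,\nu^n+O(1+|\nu|^{n-1}),
\qquad 1\le n\le N,
\]
uniformly in $g$ and $\zeta'$. The equation with $n=N$ gives
$\nu=O(g^{1/N})$. The others then give $Q^{N-1}_n(\zeta')=O(g^{n/N-1})$ for
$n\le N-1$. By the induction hypothesis, $\max_{n\le N-1}|Q_n^{N-1}|$ has a
positive minimum on the unit sphere. This is a contradiction for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:N}]
Choose the times so that Lemma~\ref{lem:N} holds and $s_2,\dots,s_N$ are
rationally independent. Almost every choice qualifies, as does the only choice
for $N=2$.

\textit{Confinement.} Let $\kappa_N<\varepsilon_0\le1$. Since $Z$ is
quasiperiodic in $J$, there are arbitrarily large $J$ of both signs with
$|Z|^N+\sum_{n=1}^{N-1}|Y_n|<\varepsilon_0\tau$. For such $J$, we have
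$Y_Z-Y_0(Z)=O(\varepsilon_0\tau)$ on the strip $|\Im x|\le1$. The map $B_Z$ is
exact, so $\oint Y\,dX=0$ along the image of $y=0$. As $dX/dx$ is bounded and
$\oint dX=2\pi$, also $Y_0(Z)=O(\varepsilon_0\tau)$.

On bounded complex domains, $B_Z$ is $O(|Z|)$-close in $C^1$ to $B_0=T_1$. For
bounded $p$ we therefore have
\[
X=\theta+\tau p+O(|Z|),\qquad Y=\tau p+O(\varepsilon_0\tau+\tau|Z|).
\]
By~\eqref{eq:burst}, $F$ is $O(\varepsilon_0^{1/N})$-close to
$(\theta,p)\mapsto(\theta+J+p,\,p)$. A shift of $p$ by less than $2\pi$ turns
the latter map into $T_1$. For small $\varepsilon_0$, (P) gives a circle at
bounded distance from each such $J$.

\textit{Chaos.} Suppose that there is a circle. Let $u_j$ be its graph just
before kick $j$, and let $\Delta_-$ and $\Delta_+$ be the adjacent flight times.
Both $\theta-\Delta_-u_j$ and $\theta+\Delta_+(u_j+K_j\sin\theta)$ increase.
Hence $|K_j|\le1/\Delta_-+1/\Delta_+$, and $|Z|\le R$ with $R$ depending only on
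the gaps.

Take $J=u_1(0)$. As in~\eqref{eq:osc}, $|p|\le4\pi$ and $|\tilde p|\le4\pi$ on
the circle. The maps $B_Z$ with $|Z|\le R$ are uniformly Lipschitz,
so~\eqref{eq:burst} gives $\max|Y_Z|=O(\tau)$. Thus every $Y_n$ is $O(\tau)$,
and Lemma~\ref{lem:N} gives $|Z|^N=O(\tau)$. This completes (a). Since
$|Z_j|=\tau|K_j|$, it also proves the upper bound in (b).

\textit{Lower bound in (b).} Restrict $(Y_1,\dots,Y_{N-1})$ to the sphere
$|Z|^N=\varepsilon_0\tau/2$. Because
$Y_n(e^{i\alpha}Z)=e^{in\alpha}Y_n(Z)$, this is a continuous section of the
bundle $\mathcal O(1)\oplus\dots\oplus\mathcal O(N-1)$ over
$\mathbb{CP}^{N-1}$. The Euler number of the bundle is $(N-1)!\ne0$, so the
section vanishes at some $Z^*$. This is the Borsuk--Ulam theorem for circle
actions.

Rotate $Z^*$ so that $Z_1^*\ge0$, and set $K_j=|Z_j^*|/\tau$. By Kronecker's
theorem, $\tau K_je^{iJ\tau s_j}$ approximates $Z_j^*$ for all $j$
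simultaneously, to any accuracy, for suitable $J$. Hence
$\kappa_N\le\varepsilon_0/2$ and the map is confined, while
$\max_jK_j\ge N^{-1/2}(\varepsilon_0/2)^{1/N}\,\tau^{-1+1/N}$.
\end{proof}

\medskip
\textit{Discussion. ---}
The wedge observed in Ref.~\cite{CSS} is shaped by the two terms of $\kappa$.
The mismatch $\bigl||K|-|K_\alpha|\bigr|$ is the part of the first harmonic that
survives cancellation, and it sets the width. The product
$\tau(1-\tau)|KK_\alpha|$ measures the second harmonic generated between the
kicks, and it sets the length. Each further kick allows one more harmonic to be
removed, which raises the exponent from $1-1/N$ to $1-1/(N+1)$.

These results do not give the exact critical curve, which is not rigorously
known even on the axes. We have not computed $\kappa_0$ or the constants in
Theorem~\ref{th:N}. Chaos here means the absence of barriers, with the transport
described in (B); no claim is made about the area on which Lyapunov exponents
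are positive. Theorem~\ref{th:small}(b) reduces the fine structure of the wedge
to that of the two-harmonic map, apart from parameters at which that map has
circles but no KAM circle. Numerical work indicates that critical sets of
two-harmonic maps are fractal~\cite{KM}, which suggests the same for the present
boundary. Proving this remains open.

\end{document}
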